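\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=2.6cm]{geometry}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lem}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Question,sibling=thm]{ques}

\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\F}{\mathbb F}
\newcommand{\fc}{f_{\mathrm{com}}}

\title{Rings are quasipolynomially $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if the zero-divisor graph of a ring has finite clique number
$k$, then its chromatic number is at most $k^{\frac12\log_2k+O(1)}$. The
previous bound, due to Asensio, Garc\'ia-Marco and Knauer, is a tower of
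height $O(k)$. Together with their examples, this shows that the optimal
binding function is $k^{\Theta(\log k)}$, which answers their question on its
growth up to the constant in the exponent. We also determine this constant
within a factor of two. It lies between $\frac14$ and $\frac12$ for arbitrary
rings, where the lower bound is new as well, and between $\frac18$ and
$\frac14$ for commutative rings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, \emph{rings} are associative, but they may be noncommutative and
may lack an identity. Ideals are two-sided, and logarithms are to base $2$.

The vertices of the \emph{zero-divisor graph} $\Gamma(R)$ of a ring $R$ are
the nonzero elements that annihilate some nonzero element from the left or from
the right. Two different vertices $x,y$ are joined if
\[
 0\in\{xy,yx\}.
\]
See~\cite{AL99} for the commutative case and~\cite{Redmond02} for the general
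one. As usual, $\chi$ is the chromatic number and $\omega$ the clique number.

Beck~\cite{Beck88} conjectured that these two parameters agree for commutative
unital rings, and Anderson and Naseer~\cite{AN93} found the first
counterexample. Recently, Asensio, Garc\'ia-Marco and Knauer~\cite{AGK26} showed
that zero-divisor graphs are nevertheless $\chi$-bounded. In other words, the
\emph{optimal binding function}
\[
 f(k)=\sup\{\chi(\Gamma(R)) : R\text{ is a ring with }\omega(\Gamma(R))\le k\}
\]
takes finite values. They bound $f(k)$ from above by a tower of $2$'s of height
$O(k)$ and from below by $k^{\Omega(\log k)}$, and they ask how fast $f$ really
grows. We know of no other upper bound for $f$.

Our main theorem shows that their lower bound has the right form. A \emph{zero
subring} is a subring in which all products vanish. Let $z(R)$ be the supremum
of the orders of the zero subrings of $R$. Removing $0$ from a zero subring
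leaves a clique, so
\begin{equation}\label{eq:z-omega}
 z(R)\le\omega(\Gamma(R))+1.
\end{equation}

\begin{restatable}{thm}{mainupper}\label{thm:upper}
Let $R$ be a ring with $k=\omega(\Gamma(R))<\infty$, and let $z=z(R)\le k+1$.
Then
\[
 \chi(\Gamma(R))\le k-1+z^{\frac12\log z+8}.
\]
If $R$ is commutative, then $\chi(\Gamma(R))\le k-1+z^{\frac14\log z+3}$.
\end{restatable}

Thus the error $\chi-\omega$ in Beck's conjecture is controlled by the zero
subrings alone. The case $z=1$ is that of \emph{reduced} rings, in which $0$ is
the only nilpotent element. There we recover the known equality $\chi=\omega$,
see~\cite{Beck88,AGK26}.

Theorem~\ref{thm:upper} rests on an algebraic statement. It is a quantitative
form of the known fact that a ring without infinite zero subrings has only
finitely many nilpotent elements, see~\cite{Bell01}.

\begin{restatable}{thm}{structurethm}\label{thm:structure}
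Every ring $R$ with $z=z(R)<\infty$ has an ideal $F$ such that $R/F$ is reduced
and
\[
 |F|\le z^{\frac12\log z+8}.
\]
If $R$ is commutative, then $F$ can be chosen with $|F|\le z^{\frac14\log z+3}$.
\end{restatable}

Both theorems are proved in Section~\ref{sec:upper}. As in~\cite{AGK26}, we
first bound a nilpotent ideal and then apply a structure theorem
from~\cite{Bell01} to the semiprime quotient. The tower in~\cite{AGK26} comes
from using Ramsey's theorem once for each layer of the nilpotent ideal. We work
instead with a single maximal ideal of square zero, and bound the order and the
index of its annihilator. This is modeled on the classical bound for the order
of a $p$-group in terms of a maximal abelian normal subgroup,
see~\cite{Burnside12}. Milentyeva~\cite{Mil} has bounds of the same kind for
finite-dimensional algebras in terms of their commutative subalgebras. In our
setting the annihilator can be larger than the ideal, and the excess is
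controlled by the Chevalley--Warning theorem.

The commutative rings constructed in~\cite{AGK26} give
$f(k)\ge k^{(\frac18-o(1))\log k}$. In Section~\ref{sec:examples} we double this
exponent with noncommutative rings.

\begin{restatable}{thm}{mainlower}\label{thm:lower}
For every integer $t\ge5$ there is a finite unital ring $R$ with
\[
 \omega(\Gamma(R))\le2^{2t+15\lceil\sqrt t\,\rceil}
 \qquad\text{and}\qquad
 \chi(\Gamma(R))\ge\frac{2^{t^2-2t}-1}{(t^2+1)^t}=2^{t^2-O(t\log t)}.
\]
\end{restatable}

Define $\fc$ like $f$, but with the supremum taken over commutative rings. Our
results, together with the examples of~\cite{AGK26} for the constant $\frac18$,
give the following.

\begin{restatable}{cor}{growthcor}\label{cor:growth}
Both $f(k)$ and $\fc(k)$ are $k^{\Theta(\log k)}$. More precisely, as
$k\to\infty$,
\[
 k^{(\frac14-o(1))\log k}\le f(k)\le k^{\frac12\log k+O(1)}
 \quad\text{and}\quad
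 k^{(\frac18-o(1))\log k}\le \fc(k)\le k^{\frac14\log k+O(1)}.
\]
\end{restatable}

We have not been able to remove the remaining factor of two. At the end of the
paper we relate it to a problem on isotropic subspaces over $\F_2$.

\begin{ques}\label{ques:constant}
Do $\log f(k)/(\log k)^2$ and $\log\fc(k)/(\log k)^2$ tend to $\frac14$ and
$\frac18$, respectively?
\end{ques}

\section{A quasipolynomial bound for rings}\label{sec:upper}

We rely on two published results. The first is Warning's
theorem~\cite{Warning35}: if polynomials in $n$ variables over $\F_p$ have a
common zero and their degrees sum to at most $D$, then they have at least
$p^{n-D}$ common zeros. Applied to $s$ quadratic forms, it shows that every
bilinear map $\mu:\F_p^n\times\F_p^n\to\F_p^s$ satisfies
\begin{equation}\label{eq:warning}
 |\{v\in\F_p^n:\mu(v,v)=0\}|\ge p^{n-2s}.
\end{equation}
The second concerns \emph{semiprime} rings, that is, rings whose only nilpotent
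ideal is $0$.

\begin{thm}[{\cite[Theorem~2]{Bell01}}]\label{thm:bell}
A semiprime ring all of whose zero subrings are finite is the direct sum of a
reduced ring and finitely many full matrix rings over finite fields.
\end{thm}

For additive subgroups $X,Y$ of a ring, $XY$ denotes the additive subgroup
generated by the products $xy$ with $x\in X$ and $y\in Y$. A ring $P$ is
\emph{nilpotent} if one of its powers $P^j$ is zero. The \emph{annihilator} of
an ideal $A$ of a ring $P$ is
\[
 \Ann_P(A)=\{x\in P:xA=Ax=0\},
\]
and it is again an ideal. Our first lemma bounds its order.

\begin{lem}\label{lem:order}
Let $P$ be a nilpotent ring, and let $A$ be maximal among the ideals of $P$ with
square zero. If $A$ is finite, then $|\Ann_P(A)|\le|A|^3$.
\end{lem}

\begin{proof}
Put $C=\Ann_P(A)$ and note that $A\subseteq C$. We first show that
\begin{equation}\label{eq:central}
 PC\subseteq A\qquad\text{and}\qquad CP\subseteq A.
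\end{equation}
The ideals $PC\supseteq PCP\supseteq PCP^2\supseteq\cdots$ lie in $C$ and are
eventually zero. Suppose that $PC\not\subseteq A$, and let $D$ be the last of
them that is not contained in $A$. Then $DP\subseteq A$ and $D\subseteq PC$, so
\[
 D^2\subseteq D(PC)=(DP)C\subseteq AC=0.
\]
Also $AD=DA=0$, since $D\subseteq C$. Thus $(A+D)^2=0$, against the maximality
of $A$. The second inclusion in~\eqref{eq:central} follows by passing to the
opposite ring.

By~\eqref{eq:central}, the subgroup $A+\mathbb Zx$ is an ideal of $P$ for every
$x\in C$. Its square is $\mathbb Zx^2$, so maximality gives $x^2\ne0$ for all
$x\in C\setminus A$. Hence, with $V=C/A$, multiplication induces a biadditive map
\[
 \mu:V\times V\to A\qquad\text{such that }\mu(v,v)\ne0\text{ for all }v\ne0.
\]

For $v\in V$ we have $\mu(|A|v,|A|v)=|A|^2\mu(v,v)=0$, and so $|A|v=0$. Therefore
$V$ is the direct sum of its primary components $V_p$, where $p$ runs through the
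prime divisors of $|A|$. If $p^2v=0$, then $\mu(pv,pv)=\mu(p^2v,v)=0$, and so
$pv=0$. Thus $V_p$ has no element of order $p^2$, and it is a vector space over
$\F_p$. It follows that $\mu$ maps $V_p\times V_p$ bilinearly to
$A[p]=\{y\in A:py=0\}$. By~\eqref{eq:warning}, every finite-dimensional subspace
of $V_p$ has dimension at most $2\dim A[p]$, and hence so does $V_p$. We conclude
that $|V|\le\prod_p|A[p]|^2\le|A|^2$.
\end{proof}

Next we bound the index of the annihilator. The commutative case is in essence
Schur's bound for commutative algebras of matrices~\cite{Schur05}, proved by
counting module generators, compare~\cite{Gustafson76}. In the general case we
play the left and the right action against each other.

\begin{lem}\label{lem:index}
Let $A$ be a finite ideal of a nilpotent ring $P$, and let $a=\log|A|$. Then
\[
 \log[P:\Ann_P(A)]\le a^2/2.
\]
If $P$ is commutative, then $\log[P:\Ann_P(A)]\le a^2/4$.
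\end{lem}

\begin{proof}
We have $\Ann_P(A)=C_\ell\cap C_r$, where $C_\ell=\{x\in P:xA=0\}$ and
$C_r=\{x\in P:Ax=0\}$. Put $\lambda=\log|PA|$ and $\rho=\log|AP|$. Both numbers
lie in $[0,a]$. We claim that
\begin{equation}\label{eq:one-side}
 \log[P:C_\ell]\le\int_\rho^a\min\{\lambda,s\}\,ds\le\lambda(a-\rho).
\end{equation}

The descending chain of ideals given by $A^{(0)}=A$ and
$A^{(j+1)}=PA^{(j)}+A^{(j)}P$ reaches $0$, because $A^{(j)}\subseteq P^{j+1}$.
Refine it to a chain of additive subgroups
\[
 A=A_0\supsetneq A_1\supsetneq\dots\supsetneq A_m=0
\]
in which every step has prime index. Then $PA_{i-1}\subseteq A_i$ and
$\log|A_i|\le a-i$ for $1\le i\le m$. Pick $y_i\in A_{i-1}\setminus A_i$, so that
$A_{i-1}=\mathbb Zy_i+A_i$, and let
\[
 I=\{i\in\{1,\dots,m\}:A_{i-1}+AP\ne A_i+AP\}.
\]
Then $|I|\le\log[A:AP]=a-\rho$ and $A=AP+\sum_{i\in I}\mathbb Zy_i$.

If $x\in P$ satisfies $xy_i=0$ for all $i\in I$, then $xA=(xA)P$. Iterating gives
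$xA=(xA)P^j$ for every $j$, so $xA=0$. Hence $C_\ell$ is the kernel of the
additive map
\[
 P\to\prod_{i\in I}(PA\cap A_i),\qquad x\mapsto(xy_i)_{i\in I}.
\]
The function $s\mapsto\min\{\lambda,s\}$ is nondecreasing, and it is nonnegative
on $[0,a]$. Therefore
\[
 \log[P:C_\ell]
 \le\sum_{i\in I}\min\{\lambda,a-i\}
 \le\sum_{i=1}^{|I|}\min\{\lambda,a-i\}
 \le\int_\rho^a\min\{\lambda,s\}\,ds,
\]
which proves~\eqref{eq:one-side}.

If $P$ is commutative, then $C_\ell=C_r$ and $\lambda=\rho$, and the result
follows from $\lambda(a-\lambda)\le a^2/4$. In general, passing to the opposite
ring exchanges $C_\ell$ with $C_r$ and $\lambda$ with $\rho$. So we also have
$\log[P:C_r]\le\rho(a-\lambda)$, and we may assume $\lambda\ge\rho$. The integral
in~\eqref{eq:one-side} then equals $\lambda(a-\rho)-\frac12(\lambda-\rho)^2$, and
\[
 \log[P:C_\ell\cap C_r]
 \le\lambda(a-\rho)-\frac{(\lambda-\rho)^2}2+\rho(a-\lambda)
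 =\frac{a^2-(a-\lambda-\rho)^2}2\le\frac{a^2}2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:nilpotent}
If $P$ is a nilpotent ring with $z(P)\le z<\infty$, then
$|P|\le z^{\frac12\log z+3}$. If $P$ is also commutative, then
$|P|\le z^{\frac14\log z+3}$.
\end{lem}

\begin{proof}
Ideals of square zero have at most $z$ elements, so there is a maximal one. Apply
Lemmas~\ref{lem:order} and~\ref{lem:index} to it and multiply the two bounds.
\end{proof}

We turn to the matrix rings in Theorem~\ref{thm:bell}. As in~\cite{AM07,AGK26},
we use the zero subring formed by an off-diagonal block. The additional point
here is that it can be lifted from a quotient without loss.

\begin{lem}\label{lem:matrices}
Let $F$ be a finite ring with a surjective homomorphism onto
$M=\bigoplus_{i=1}^rM_{n_i}(\F_{q_i})$, where all $n_i\ge2$. Then $|M|\le z(F)^5$.
\end{lem}

\begin{proof}
Let $\overline e\in M$ be an idempotent whose $i$th component has rank
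$\lfloor n_i/2\rfloor$. In a finite ring every element has an idempotent power.
Applying this to a preimage of $\overline e$, we get an idempotent $e\in F$ that
maps to $\overline e$. Every element $y$ of the additive group
$Z=\{ex-exe:x\in F\}$ satisfies $ey=y$ and $ye=0$. So $yy'=yey'=0$ for all
$y,y'\in Z$, and $Z$ is a zero subring. Its image in $M$ is
$\overline eM(1-\overline e)$, which has order
$\prod_iq_i^{\lfloor n_i^2/4\rfloor}$. As $n_i^2\le5\lfloor n_i^2/4\rfloor$, we
obtain $|M|\le|Z|^5\le z(F)^5$.
\end{proof}

\structurethm*
\begin{proof}
By Lemma~\ref{lem:nilpotent}, the nilpotent subrings of $R$ have bounded order.
Let $P$ be a nilpotent ideal of largest order. The preimage in $R$ of a nilpotent
subring of $R/P$ is nilpotent. Consequently, $R/P$ is semiprime and all its zero
subrings are finite. By Theorem~\ref{thm:bell},
\[
 R/P=B\oplus M,
\]
with $B$ reduced and $M$ a finite, possibly empty, direct sum of full matrix
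rings over finite fields. Fields are reduced, so we may assume that all these
matrices have size at least $2\times2$.

Let $F$ be the preimage of $M$ in $R$. It is a finite ideal, and $R/F\cong B$ is
reduced. Lemmas~\ref{lem:nilpotent} and~\ref{lem:matrices} give
\[
 |F|=|P|\,|M|\le z^{\frac12\log z+3}\cdot z^5.
\]
If $R$ is commutative, then $M=0$ and $|F|=|P|\le z^{\frac14\log z+3}$.
\end{proof}

It remains to color the elements outside $F$. Call a set of nonzero elements of a
ring \emph{orthogonal} if $xy=yx=0$ for any two different members $x,y$. The next
lemma replaces the Ramsey argument for quotients in~\cite{AGK26}. The first half
of its proof is the usual lifting of orthogonal idempotents,
see~\cite[Section~21]{Lam01}.

\begin{lem}\label{lem:lifting}
Let $F$ be a finite ideal of a ring $R$ such that $R/F$ is reduced. If $R/F$ has
an orthogonal set of finite size $m$, then so does $R$.
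\end{lem}

\begin{proof}
Let $x_1,\dots,x_m\in R$ represent such a set, and let $T_i$ be the subring
generated by $x_i$ and $F$. Then $T_iT_j\subseteq F$ for $i\ne j$. We will find
$y_i\in T_i\setminus F$ with $y_iy_j=0$ whenever $i\ne j$. Since $R/F$ is reduced,
no power of an element outside $F$ lies in $F$. In particular $y_i^2\ne0$, so the
$y_i$ will be pairwise different. Order the indices so that $T_i$ is finite
exactly for $i\le r$.

For $i\le r$ we choose the $y_i$ successively, and we make them idempotent. Given
$y_1,\dots,y_{i-1}$, put
\[
 e=y_1+\dots+y_{i-1}\qquad\text{and}\qquad u=x_i-ex_i-x_ie+ex_ie.
\]
Then $u-x_i\in F$, so $u\in T_i\setminus F$. For $j<i$ we have $y_je=ey_j=y_j$,
and hence $y_ju=uy_j=0$. As $T_i$ is finite, some power of $u$ is idempotent, and
we take it as $y_i$.

Now let $i>r$. Left and right multiplication define an additive map from $R$ to
the finite group $\operatorname{End}(F,+)\times\operatorname{End}(F,+)$, whose
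kernel is $\Ann_R(F)$. Hence $T_i\cap\Ann_R(F)$ is infinite, and it contains some
$u\notin F$. Put $y_i=u^2$. For every $j\ne i$ we get $y_iT_j\subseteq uF=0$ and
$T_jy_i\subseteq Fu=0$, as required.
\end{proof}

The last ingredient is the known coloring of reduced rings~\cite{Beck88,AGK26}.
We include a short proof of the form that we need.

\begin{lem}\label{lem:reduced}
Let $B$ be a reduced ring whose largest orthogonal set has size $m<\infty$. Then
there is a map $c:B\setminus\{0\}\to\{1,\dots,m\}$ with $c(x)\ne c(y)$ whenever
$xy=0$.
\end{lem}

\begin{proof}
In $B$, the equation $xy=0$ gives $(yx)^2=0$ and thus $yx=0$. Moreover, nonzero
elements with product zero are different. Let $\{b_1,\dots,b_m\}$ be orthogonal.
No $x\ne0$ can be added to this set, so we may define $c(x)$ as the least $i$ with
$b_ix\ne0$. Suppose that $xy=0$ and $c(x)=c(y)=i$. Then $u=b_ix$ and $v=yb_i$ are
nonzero, $uv=0$, and $b_ju=vb_j=0$ for $j\ne i$. Replacing $b_i$ by $u$ and $v$
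yields an orthogonal set of size $m+1$, a contradiction.
\end{proof}

\mainupper*
\begin{proof}
If $k=0$, then $\chi(\Gamma(R))=0$ and $z=1$, so assume $k\ge1$. Let $F$ be the
ideal from Theorem~\ref{thm:structure}. An orthogonal set in $R$ with at least two
elements is a clique of $\Gamma(R)$. By Lemma~\ref{lem:lifting}, the orthogonal
sets in $R/F$ therefore have at most $k$ elements. So Lemma~\ref{lem:reduced}
provides a map $c$ on the nonzero elements of $R/F$ with at most $k$ values.

Give each vertex $x\notin F$ the color $c(x+F)$. If two such vertices are
adjacent, then their cosets have product zero in some order, so their colors
differ. Finally, give each vertex in $F$ a new color of its own. This is a proper
coloring with at most $k+|F|-1$ colors.
\end{proof}

\section{Examples}\label{sec:examples}

Our examples come from bilinear maps $\beta:V\times V\to W$, where $V=\F_2^n$ and
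$W=\F_2^t$. On $N=V\oplus W$ consider the multiplication
\[
 (v,w)(v',w')=(0,\beta(v,v')).
\]
All products of three elements vanish, so $N$ is a ring. Let
$R_\beta=\F_2\oplus N$ be the $\F_2$-algebra obtained by adjoining an identity.
For alternating $\beta$ this is the construction of~\cite{AGK26}. Random
alternating maps were used earlier by Ol'shanskii~\cite{Ols78} to obtain
$p$-groups with only small abelian subgroups.

\subsection{Arbitrary bilinear maps}\label{subsec:bilinear}

Call $X\subseteq V$ a \emph{$\beta$-clique} if $\beta(x,y)=0$ or $\beta(y,x)=0$
for any two different $x,y\in X$. Let $\kappa(\beta)$ be the largest size of a
$\beta$-clique. The following lemma applies the polynomial argument
of~\cite{AGK26} to the elements of square zero.

\begin{lem}\label{lem:parameters}
Every bilinear map $\beta:\F_2^n\times\F_2^n\to\F_2^t$ satisfies
\[
 \omega(\Gamma(R_\beta))\le2^t\kappa(\beta)
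 \qquad\text{and}\qquad
 \chi(\Gamma(R_\beta))\ge\frac{2^{n-2t}-1}{(n+1)^t}.
\]
\end{lem}

\begin{proof}
For $x\in N$, the element $1+x$ has inverse $1-x+x^2$. Hence all vertices of
$\Gamma(R_\beta)$ lie in $N$. The projection of a clique to $V$ is a
$\beta$-clique, which gives the first inequality.

By~\eqref{eq:warning}, there are at least $2^{n-2t}-1$ vertices $(v,0)$ with
$v\ne0$ and $\beta(v,v)=0$. Let $S\subseteq V$ correspond to an independent set
of such vertices, and let $\beta_1,\dots,\beta_t$ be the coordinates of $\beta$.
For $v\in S$, the polynomial
\[
 g_v(x)=\prod_{i=1}^t(1+\beta_i(v,x))
\]
equals $1$ at $v$ and vanishes on $S\setminus\{v\}$. So these polynomials are
linearly independent. They have $n$ variables and degree at most $t$, and there
are at most $(n+1)^t$ monomials of this kind. Thus $|S|\le(n+1)^t$, and the second
inequality follows.
\end{proof}

For alternating $\beta$, the span of a $\beta$-clique is again a $\beta$-clique,
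so one only has to exclude large subspaces on which $\beta$ vanishes. This fails
for general $\beta$, because the order in which a product vanishes varies from
pair to pair. We get around this by passing to a subspace in which the clique is
well spread. This step is a linear analogue of the reduction to spread families
in work on sunflowers, see~\cite{ALWZ21}.

\begin{lem}\label{lem:random}
Let $t\ge5$, $n=t^2$ and $c=\lceil\sqrt t\,\rceil$. There is a bilinear map
$\beta:\F_2^n\times\F_2^n\to\F_2^t$ with $\kappa(\beta)\le2^{t+15c}$.
\end{lem}

\begin{proof}
Given a subspace $U\le V$, call $x\in U$ \emph{low in $U$} if the linear map
$\beta(x,\cdot):U\to W$ has rank at most $c$. We first find $\beta$ with the
following two properties.
\begin{enumerate}
\item[(i)] No $\beta$-clique contains $3t$ linearly independent vectors.
\item[(ii)] If $U\le V$ has dimension $d$ with $t+6c\le d\le3t$, then the vectors
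that are low in $U$ span a subspace of dimension less than $d-c$.
\end{enumerate}

Choose $\beta$ uniformly at random. For linearly independent $v_1,\dots,v_d$, the
$d^2$ values $\beta(v_i,v_j)$ are independent and uniform in $W$. A union bound
over the linearly independent $3t$-tuples shows that (i) fails with probability at
most
\[
 2^{3tn}\bigl(2^{1-t}\bigr)^{\binom{3t}2}=2^{-\frac{3t}2(t^2-4t+1)}<\frac12.
\]

If (ii) fails in dimension $d$, then there are linearly independent
$v_1,\dots,v_d$ such that $v_1,\dots,v_{d-c}$ are low in
$U=\Span\{v_1,\dots,v_d\}$. For a fixed tuple, the maps $\beta(v_i,\cdot):U\to W$
are independent and uniform among the $2^{dt}$ linear maps. A map of rank at most
$c$ factors through $\F_2^c$, so there are at most $2^{c(d+t)}\le2^{4ct}$ such
maps. Hence (ii) fails in dimension $d$ with probability at most
\[
 2^{dn}\,2^{(d-c)(4ct-dt)}\le2^{dt(t+5c-d)}\le2^{-cdt}\le2^{-t^2}.
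\]
The sum over $d$ is at most $3t\,2^{-t^2}<\frac12$. We can therefore fix $\beta$
satisfying (i) and (ii).

Let $X$ be a nonempty $\beta$-clique. By (i), $\dim\Span(X)<3t$. Choose a subspace
$U\le\Span(X)$ that maximizes
\[
 |X\cap U|\cdot8^{-(\dim U)/c},
\]
and put $Y=X\cap U$ and $d=\dim U$. Comparing $U$ with $\Span(X)$ gives
\begin{equation}\label{eq:loss}
 |X|\le8^{3t/c}|Y|\le2^{9c}|Y|.
\end{equation}
Comparing $U$ with its own subspaces gives
\begin{equation}\label{eq:spread}
 |Y\cap U'|\le|Y|/8\qquad\text{for every $U'\le U$ of codimension at least $c$.}
\end{equation}

By~\eqref{eq:loss}, it suffices to show that $|Y|\le2^{t+6c}$. This is clear if
$d<t+6c$, so assume $d\ge t+6c$. We count the pairs $(x,y)\in Y\times Y$ with
$\beta(x,y)=0$. By (ii) and~\eqref{eq:spread}, at most $|Y|/8$ elements $x\in Y$
are low in $U$, and they contribute at most $|Y|^2/8$ pairs. For any other
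$x\in Y$, the kernel of $\beta(x,\cdot)$ in $U$ has codimension greater than $c$,
so $x$ contributes at most $|Y|/8$ pairs by~\eqref{eq:spread}. On the other hand,
$Y$ is a $\beta$-clique, so there are at least $\binom{|Y|}2$ pairs. Thus
$\binom{|Y|}2\le|Y|^2/4$, which forces $|Y|\le2$.
\end{proof}

\mainlower*
\begin{proof}
Take $R=R_\beta$ with $\beta$ from Lemma~\ref{lem:random}, and apply
Lemma~\ref{lem:parameters} with $n=t^2$.
\end{proof}

\subsection{Alternating maps and the constant in the exponent}
\label{subsec:constant}

Suppose now that $\beta$ is \emph{alternating}, that is, $\beta(v,v)=0$ for all
$v$. Over $\F_2$ such a map is symmetric, so $R_\beta$ is commutative. Let
$\iota(\beta)$ be the largest dimension of a \emph{totally isotropic} subspace,
meaning a subspace $U$ with $\beta(U,U)=0$. Every $\beta$-clique spans such a
subspace, so Lemma~\ref{lem:parameters} gives
\begin{equation}\label{eq:alternating}
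 \omega(\Gamma(R_\beta))\le2^{t+\iota(\beta)}.
\end{equation}

\growthcor*
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper} and~\eqref{eq:z-omega}. For
the lower bound on $f$, apply Theorem~\ref{thm:lower} with the largest $t$ such
that $2t+15\lceil\sqrt t\,\rceil\le\log k$. Then
$t=\frac12\log k-O(\sqrt{\log k})$, and so
\[
 \log f(k)\ge\tfrac14(\log k)^2-O\bigl((\log k)^{3/2}\bigr).
\]

For the lower bound on $\fc$ we recall the argument of~\cite{AGK26}. Let
$n=\binom{t+1}2$ and let $\beta$ be a uniformly random alternating map. There are
fewer than $2^{n(t+2)}$ subspaces of dimension $t+2$, and each is totally
isotropic with probability $2^{-t\binom{t+2}2}=2^{-n(t+2)}$. So some $\beta$ has
$\iota(\beta)\le t+1$. By~\eqref{eq:alternating} and Lemma~\ref{lem:parameters},
\[
 \omega(\Gamma(R_\beta))\le2^{2t+1}
 \qquad\text{and}\qquad
 \chi(\Gamma(R_\beta))\ge2^{t^2/2-O(t\log t)}.
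\]
Now take $t=\lfloor(\log k-1)/2\rfloor$.
\end{proof}

We close with the obstacle behind Question~\ref{ques:constant}. For alternating
$\beta$, a maximal totally isotropic subspace $U$ equals $\{v:\beta(U,v)=0\}$,
which has codimension at most $t\dim U$. This gives the greedy bound
$\iota(\beta)\ge n/(t+1)$. Suppose that
$\fc(k)\le k^{(\frac14-\varepsilon)\log k}$ for some $\varepsilon>0$ and all large
$k$. For $n=t^2$, Lemma~\ref{lem:parameters} and~\eqref{eq:alternating} would give
\[
 (\tfrac14-\varepsilon)(t+\iota(\beta))^2\ge(1-o(1))t^2
\]
for every alternating $\beta$. The greedy bound could then be improved by a
constant factor in this range. Over $\mathbb C$, a theorem of Buhler, Gupta and
Harris~\cite{BGH87} does gain a factor of about two, but we know of no such result
over $\F_2$.

\end{document}
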